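**Abstract**

Claude

*Autonomous unpublished manuscript*

We give a short proof of Reznikov's theorem that $c_2(E)\in H^4_{\mathcal D}(X,\mathbb Z(2))$ is torsion for every flat bundle $E$ of rank two on a smooth complex projective variety. The proof uses neither Borel's computation of the stable cohomology of arithmetic groups nor the nonlinear theory of harmonic maps. In place of each, we take the shortest vector of a closed convex set in a Hilbert space.

# A Linear Proof of the Rationality of Secondary Classes in Rank Two

## 1. THE THEOREM

**1.1.** A representation $\rho$ of the fundamental group of a smooth complex projective variety $X$ determines an algebraic vector bundle $E_\rho$, and hence Chern classes in Deligne cohomology. The following statement was conjectured by Bloch [3] and proved by Reznikov [19], who then extended it to all ranks [20].

**Main Theorem A** (Reznikov). *If $\rho:\pi_1(X)\to SL_2(\mathbb C)$ is a homomorphism, then $c_2(E_\rho)$ has finite order in $H^4_{\mathcal D}(X,\mathbb Z(2))$.*

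All proofs known to us rest on two deep theories; see [19], [20], [23], [17] and the recent logarithmic extension [15]. The first is Borel's theorem on stable cohomology [4], combined in [19] with the finiteness theorem of Borel and Serre [5]. The second is the existence of harmonic metrics [10], [11], followed by Sampson's theorem [22] or by nonabelian Hodge theory. Our purpose is to remove both. The proof is completed in section 5.

**1.2.** Besides the definition of Chern classes, we use Minkowski's reduction theory in two variables, the continuous cohomology of $SL_2$ over local fields, and the elementary theory of the Laplacian on a Kähler manifold.

Let $Vol$ be the continuous real cohomology class of $SL_2(\mathbb C)$ given by the volume form of the hyperbolic space $\mathcal H^3$. As in [19], we deform $\rho$ to a representation over a number field and then prove one arithmetic and one geometric statement.

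**Theorem B.** *Let $F$ be a totally imaginary number field, with complex places $\sigma_1,\dots,\sigma_m$, and let $\mathcal O_S$ be a ring of $S$-integers in $F$. Suppose that $c\in H^3(SL_2(F),\mathbb R)$ vanishes on the upper triangular subgroup. Then the restriction of $c$ to $SL_2(\mathcal O_S)$ is a linear combination of the classes $\sigma_i^*Vol$.*

To prove this, we integrate a cocycle over the space of adelic lattices. The hypothesis makes the integrand compactly supported, and the mean ergodic theorem shows that the class does not change.

**Theorem C.** *For a compact Kähler manifold $X$ and any $\rho:\pi_1(X)\to SL_2(\mathbb C)$, the pull-back $Vol(\rho)\in H^3(X,\mathbb R)$ of $Vol$ is zero.*

Here we write the volume form as the cube of a closed 1-form with values in a Hilbert space. The harmonic representative of this 1-form has rank at most two, so its cube vanishes.

**1.3.** Both statements are known; what we believe to be new is their proofs. Theorem C is in [19]. Theorem B is contained in a theorem of Borel and Yang [7], which was proved with automorphic forms and generalized by Bader and Sauer [1].

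Several ideas are borrowed. The universal class and the rigidity argument of section 2 are Beilinson's [2]. Integration of cocycles over the quotient by a lattice is the classical transfer. Lemma 3.5 is a weak form of the equidistribution of Hecke points (comp. [9]), proved by the Alaoglu–Birkhoff argument. The formula for the volume in 4.2 is an infinitesimal form of one of Goncharov [14]. Cup products of Banach-valued cocycles, and volumes expressed by Busemann functions, appear also in [21]. Lemma 4.1 and its proof come from Wente [24] and Brezis and Coron [8]. For harmonic forms with Hilbert coefficients see [16]. The positivity argument in 4.5 is that of Castelnuovo and de Franchis; for its $L^2$ versions, which start with Gromov, see [18].

## 2. REDUCTION TO NUMBER FIELDS

**2.1.** The Deligne complex $\mathbb Z(2)\to\mathcal O\to\Omega^1$ contains the subcomplex $\mathbb Z(2)\to\mathbb C$. For any complex manifold $Z$, or simplicial complex manifold, this gives a natural map
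$$\iota:H^3(Z,\mathbb C/\mathbb Z(2))\to H^4_{\mathcal D}(Z,\mathbb Z(2)).$$
If $\dim Z\le1$, the inclusion is a quasi-isomorphism by the holomorphic Poincaré lemma, so $\iota$ is bijective.

Recall the definition of $c_2$ ([2], [12, §8]). There is a universal class in $H^4_{\mathcal D}(B_\bullet GL_2(\mathbb C),\mathbb Z(2))$. The transition functions of a bundle $E$ map the nerve of a trivializing cover to $B_\bullet GL_2(\mathbb C)$, and $c_2(E)$ is the pull-back of the universal class.

Restrict the universal class to the classifying space of the discrete group $GL_2(\mathbb C)^\delta$. This is a simplicial manifold of dimension zero, so the restriction is $\iota(\hat c)$ for a unique
$$\hat c\in H^3(GL_2(\mathbb C)^\delta,\mathbb C/\mathbb Z(2)).$$
Let $Ch(\rho)\in H^3(X,\mathbb C/\mathbb Z(2))$ be the pull-back of $\rho^*\hat c$ to $X$. The bundle $E_\rho$ has locally constant transition functions, so
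$$c_2(E_\rho)=\iota(Ch(\rho)).\tag{1}$$

**2.2. Lemma** (rigidity). *Let $\Delta$ be a group, and let $\rho_t:\Delta\to GL_2(\mathbb C)$ be representations depending holomorphically on a point $t$ of a connected Riemann surface $\Sigma$. Then $\rho_t^*\hat c$ does not depend on $t$.*

*Proof.* The family is a holomorphic map $B_\bullet\Delta\times\Sigma\to B_\bullet GL_2(\mathbb C)$. Its source has dimension one, so the universal class pulls back to an element of $H^3(B\Delta\times\Sigma,\mathbb C/\mathbb Z(2))$. The restriction of this element to $B\Delta\times\{t\}$ is $\rho_t^*\hat c$, and the inclusions of these slices are homotopic. ∎

**2.3. Corollary.** *(a) For every $\rho:\pi_1(X)\to SL_2(\mathbb C)$ there are a totally imaginary number field $F\subset\mathbb C$, a finite set of places $S$ and a representation $\rho':\pi_1(X)\to SL_2(\mathcal O_S)$ with $Ch(\rho')=Ch(\rho)$.*

*(b) If $\Delta\subset SL_2(\mathbb C)$ is a group of upper triangular matrices, then $\hat c$ takes torsion values on $H_3(\Delta,\mathbb Z)$.*

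*Proof.* (a) The affine variety $Hom(\pi_1(X),SL_2)$ is defined over $\mathbb Q$, so an irreducible component through $\rho$ has a $\bar{\mathbb Q}$-point $\rho'$. If $\rho'\ne\rho$, join the two by an irreducible curve and apply 2.2 to its normalization. Since $\pi_1(X)$ is finitely generated, the entries of $\rho'$ lie in some $\mathcal O_S$, and we may adjoin $\sqrt{-1}$ to $F$.

(b) Homology commutes with directed unions, so let $\Delta$ be finitely generated. Multiplying the upper right entry by $t\in\mathbb C$ deforms the inclusion to a diagonal representation $\chi\oplus\chi^{-1}$. Write $\chi=\chi_0e^{\phi}$, with $\chi_0$ of finite order and $\phi\in Hom(\Delta,\mathbb C)$. The family $\chi_0e^{t\phi}$ leads to a representation with finite image, and $H_3$ of a finite group is torsion. ∎

## 3. AVERAGING OF COCYCLES

**3.1.** In this section we prove Theorem B. Let $\mathbb A$ be the ring of adeles of $F$, and let the finite set $S$ contain the infinite places. Put
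$$\Lambda=SL_2(F),\qquad\Gamma=SL_2(\mathcal O_S),\qquad G=SL_2(\mathbb A),\qquad Y=\Lambda\backslash G,$$
and let $\Lambda_\infty\subset\Lambda$ be the upper triangular subgroup.

Write $G=G'\times G''$, where $G'=\prod_{v\in S}SL_2(F_v)$. The group $K=\prod_{v\notin S}SL_2(\mathcal O_v)$ is compact and open in $G''$. Every $\gamma\in\Gamma$ decomposes as $\gamma'\gamma''$ with $\gamma'\in G'$ and $\gamma''\in K$. The projection of $\Lambda$ to $G'$ is dense, because $F$ is dense in $\prod_{v\in S}F_v$ and elementary matrices generate $SL_2(F_v)$.

For a nonzero row vector $w\in F^2$ and $g\in G$, define the height $ht(wg)=\prod_v\|wg_v\|_v$. Here $\|(y_1,y_2)\|_v$ is $|y_1|^2+|y_2|^2$ at a complex place and $\max(|y_1|_v,|y_2|_v)$ at a finite one. The product formula, applied to $\det(w,w_1)=\det(wg,w_1g)$, gives
$$ht(wg)\,ht(w_1g)\ge1\quad\text{if $w,w_1$ are linearly independent.}\tag{2}$$

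We need two classical facts.

**Theorem** (Minkowski, Mahler; see [13]). *There is $R>0$ such that for every $g\in G$ some nonzero $w\in F^2$ has $ht(wg)<R$. For each $\varepsilon>0$, the set of $g$ with $ht(wg)\ge\varepsilon$ for all $w\neq0$ has relatively compact image in $Y$. The space $Y$ carries a $G$-invariant probability measure.*

**Theorem** (see [6, Ch. IX, X, XII]). *The continuous cohomology group $H^3_c(G',\mathbb R)$ is spanned by the classes $Vol$ of the $m$ complex factors.*

For the complex factors this is van Est's description by invariant forms on $(\mathcal H^3)^m$. The other factors contribute nothing, since each acts on a tree with compact open stabilizers and a segment as quotient.

**3.2.** Represent $c$ by a homogeneous cocycle $c:\Lambda^4\to\mathbb R$. On $\Lambda_\infty^4$ it is the coboundary of an invariant cochain. Extend this cochain by $\Lambda$-invariance to the triples lying in a single coset $\lambda\Lambda_\infty$, and by zero to all other triples. After subtracting its coboundary, we have
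$$c(\lambda_0,\dots,\lambda_3)=0\quad\text{whenever}\quad\lambda_0\Lambda_\infty=\dots=\lambda_3\Lambda_\infty.\tag{3}$$

Let $e=(0,1)$, so that $\Lambda_\infty$ is the stabilizer of the line $Fe$. Since $\Lambda$ is transitive on nonzero vectors, the open set $\mathfrak S=\{g:ht(eg)<R\}$ maps onto $Y$. Take a locally finite partition of unity on $Y$ by compactly supported functions, each supported in an open set that lifts homeomorphically into $\mathfrak S$. The sum of the lifted functions is a continuous function $\psi$ on $G$ which vanishes outside $\mathfrak S$. It satisfies $\sum_{\lambda\in\Lambda}\psi(\lambda^{-1}g)=1$, the sum being locally finite. Put
$$\mu(g)=\sum_{\lambda}\psi(\lambda^{-1}g)\,[\lambda]\in\mathbb R[\Lambda],\qquad\tilde c(g_0,\dots,g_3)=c(\mu(g_0),\dots,\mu(g_3)),$$
where $c$ is extended multilinearly. The element $\mu(g)$ has total mass one, and $\mu(\lambda g)=\lambda\mu(g)$. So $\tilde c$ is a continuous $\Lambda$-invariant cocycle on $G^4$.

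**3.3. Lemma.** *Let $C\subset G$ be compact. The functions $g\mapsto\tilde c(gg_0,\dots,gg_3)$, with $g_i\in C$, are supported in a common compact subset of $Y$.*

*Proof.* Choose $A$ such that $ht(wgg_0)\le A\,ht(wg)$ for all $w$, $g$ and all $g_0\in C$. Suppose that $ht(wg)<1/(AR)$ for some $w\ne0$. If $\lambda$ occurs in $\mu(gg_i)$, then $ht(e\lambda^{-1}gg_i)<R$, while $ht(wgg_i)<1/R$. By (2), $e\lambda^{-1}\in Fw$. This determines the coset $\lambda\Lambda_\infty$ independently of $i$, so $\tilde c(gg_0,\dots,gg_3)=0$ by (3). The remaining $g$ form a relatively compact set in $Y$, by 3.1. ∎

It follows that
$$\bar c(g_0,\dots,g_3)=\int_Y\tilde c(gg_0,\dots,gg_3)\,dg,\qquad g_i\in G',$$
is a continuous $G'$-invariant cocycle. By 3.1, its pull-back under $\gamma\mapsto\gamma'$ represents a linear combination of the $\sigma_i^*Vol$. It remains to show that this pull-back agrees with $c$ on the cycles of $\Gamma$.

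**3.4.** Let $z=\sum_jn_j(\gamma_{j0},\dots,\gamma_{j3})$ be a homogeneous chain of $\Gamma$ whose image in the coinvariants is a cycle. Put
$$f(g)=\sum_jn_j\,\tilde c(g\gamma'_{j0},\dots,g\gamma'_{j3}).$$
Then $f\in C_c(Y)$, and $\int_Yf=\bar c(z)$. We claim that
$$\int_Kf(kh)\,dk=c(z)\quad\text{for all }h\in G'',\tag{4}$$
where $dk$ is the Haar probability measure. Indeed, consider
$$\Phi_h(\gamma_0,\dots,\gamma_q)=\int_K\mu(kh\gamma_0')\otimes\dots\otimes\mu(kh\gamma_q')\,dk\ \in\ \mathbb R[\Lambda^{q+1}].$$
This is a finite chain, since $K$ is compact. The map $\Phi_h$ commutes with the boundary and the augmentation, since $\mu$ has mass one. It is $\Gamma$-equivariant, since $\gamma\cdot kh\gamma_i'=(\gamma''k)h(\gamma\gamma_i)'$ and $\gamma''\in K$.

Thus $\Phi_h$ and the inclusion are two augmentation-preserving maps between the free $\mathbb R[\Gamma]$-resolutions $\mathbb R[\Gamma^{\bullet+1}]$ and $\mathbb R[\Lambda^{\bullet+1}]$ of $\mathbb R$. They are therefore equivariantly homotopic. Hence $c(\Phi_hz)=c(z)$, which is (4).

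The next lemma now gives $\bar c(z)=c(z)$, and with it Theorem B.

**3.5. Lemma.** *If $f\in C_c(Y)$ and $\int_Kf(kh)\,dk=s$ for all $h\in G''$, then $\int_Yf=s$.*

*Proof.* Let $\mathcal C\subset L^2(Y)$ be the closed convex hull of the translates $f_h(g)=f(gh)$, $h\in G''$. The element of least norm in $\mathcal C$ is unique, hence $G''$-invariant. It is therefore a function on $G'$, left invariant under the dense subgroup $\Lambda$, and so it is constant almost everywhere. All elements of $\mathcal C$ have the same integral, so this constant is $\int_Yf$.

Given $\varepsilon>0$, choose a compact neighbourhood $U$ of $1$ in $G'$ such that $|f(gu)-f(g)|\le\varepsilon$ for all $g\in G$ and $u\in U$. Let $L(\varphi)$ be the mean value of $\varphi$ on $U\times K$. This set is a compact neighbourhood of $1$ in $G$, so $L$ is a continuous functional on $L^2(Y)$. Since $u$ commutes with $h$, we have $f_h(ku)=f(khu)$, and hence $|L(f_h)-s|\le\varepsilon$. The same inequality then holds on all of $\mathcal C$. Applied to the constant, it reads $|\int_Yf-s|\le\varepsilon$. ∎

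## 4. LINEAR THEORY OF THE VOLUME REGULATOR

**4.1.** In this section we prove Theorem C. Let $P=\mathbb P^1(\mathbb C)$. We write $D$ for the exterior derivative on $P$, keeping $d$ for that on $\mathcal H^3$ and on $X$. Let $V$ be the completion of $C^\infty(P,\mathbb R)/\mathbb R$ in the Dirichlet norm $\|f\|^2=\int_PDf\wedge*Df$. This norm is conformally invariant, so $SL_2(\mathbb C)$ acts orthogonally on $V$. The trilinear form
$$T(f_1,f_2,f_3)=\int_Pf_1\,Df_2\wedge Df_3$$
is invariant. By Stokes' theorem it is alternating and vanishes when an argument is constant. It extends to $V$ by the following inequality, whose proof we recall.

**Lemma** (Wente). $|T(f_1,f_2,f_3)|\le\|f_1\|\,\|f_2\|\,\|f_3\|$.

*Proof.* Solve $D{*}D\varphi=Df_2\wedge Df_3$ on $P$. In any affine coordinate $re^{i\theta}$, Green's formula and an integration by parts give
$$2\pi(\varphi(0)-\varphi(\infty))=\int_P\log r\;Df_2\wedge Df_3=-\int_0^\infty\frac{dr}r\int_0^{2\pi}f_2\,\partial_\theta f_3\,d\theta.$$
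On each circle we may subtract from $f_2$ its mean. The inequalities of Wirtinger and Cauchy–Schwarz then bound the right side by $\|f_2\|\|f_3\|$ in absolute value. Any two points can serve as $0$ and $\infty$, so $\operatorname{osc}\varphi\le\|f_2\|\|f_3\|$. Hence
$$\|\varphi\|^2=-\int_P\varphi\,Df_2\wedge Df_3\le\|f_2\|^2\|f_3\|^2.$$
Finally, $T(f_1,f_2,f_3)=-\langle f_1,\varphi\rangle$. ∎

**4.2.** Regard a point $x\in\mathcal H^3$ as a Hermitian norm $|\cdot|_x$ of determinant one on $\mathbb C^2$. For $\xi\in\mathbb C^2\setminus0$, the closed 1-form
$$b(\xi)=d\log|\xi|_x$$
on $\mathcal H^3$ depends only on the image of $\xi$ in $P$. Letting $\xi$ vary, we get a smooth, closed, equivariant 1-form $b$ on $\mathcal H^3$ with values in $V$.

At the standard norm $x_0$, a tangent vector is a traceless Hermitian matrix $M$, and $b$ sends it to the function $\xi^*M\xi/(2\,\xi^*\xi)$. For the three Pauli matrices we obtain one half of the coordinate functions $y_1,y_2,y_3$ of the unit sphere $P=S^2$. Since $T(y_1,y_2,y_3)=\pm4\pi/3$, *the invariant 3-form $T(b,b,b)$ is a nonzero multiple of the volume form of $\mathcal H^3$.*

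**4.3.** Let $W$ be the Hilbert tensor square of the space of $L^2$ one-forms on $P$. Its elements are the $L^2$ sections of $T^*P\boxtimes T^*P$ over $P\times P$, and $SL_2(\mathbb C)$ acts on it orthogonally. We embed $V\otimes V$ isometrically in $W$ by $f_1\otimes f_2\mapsto Df_1(\xi)\otimes Df_2(\eta)$. The wedge product of $V$-valued forms is taken with the tensor product of coefficients. Thus $b\wedge b$ is a $W$-valued 2-form.

**Lemma.** *There are smooth equivariant $W$-valued 1-forms $\beta_t$ on $\mathcal H^3$ such that $d\beta_t\to b\wedge b$ uniformly as $t\to\infty$.*

*Proof.* For $\xi\ne\eta$ in $P$, put
$$r=\frac{|\det(\xi,\eta)|}{|\xi|_x|\eta|_x}\in(0,1],\qquad\ell=-\log r.$$
These are invariant functions of $(x,\xi,\eta)$, and $d\ell=b(\xi)+b(\eta)$. So, away from the diagonal, the equivariant form $\beta=D_\xi\ell\otimes D_\eta b(\eta)$ satisfies
$$d\beta=D_\xi b(\xi)\wedge D_\eta b(\eta)=b\wedge b.$$
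Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\beta_t=\chi(\ell/t)\beta$. This form vanishes near the diagonal, so it is smooth on $\mathcal H^3\times P\times P$. We have
$$d\beta_t=\chi(\ell/t)\,b\wedge b+t^{-1}\chi'(\ell/t)\,d\ell\wedge\beta.$$

By equivariance, it suffices to check convergence at $x_0$. The first term tends to $b\wedge b$ in $W$ by dominated convergence. At $x_0$ the function $r$ is half the chordal distance on $S^2$, so $|d\ell\wedge\beta|\le\text{const}/r$. The squared norm of the second term is therefore at most
$$\frac{\text{const}}{t^2}\int_{e^{-2t}}^{e^{-t}}\frac{r\,dr}{r^2}=\frac{\text{const}}t.\qquad∎$$

**4.4.** Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$, and let $\rho:\pi_1(X)\to SL_2(\mathbb C)$. We may assume $n\ge2$. Since $\mathcal H^3$ is contractible, there is a smooth equivariant map $\tilde X\to\mathcal H^3$. Choose any such map and pull back $b$ and $\beta_t$, keeping the notation. They become forms on $X$ with values in the flat Hilbert bundles with fibres $V$ and $W$. By 4.2, $T(b,b,b)$ represents a nonzero multiple of $Vol(\rho)$.

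Let $a$ be the element of least norm in the $L^2$-closure of the set of forms $b+df$, where $f$ runs over the smooth sections of the bundle with fibre $V$. Then $a$ is weakly closed and weakly coclosed.

In a local flat orthonormal frame over an open set $U$, the components $a_i$ of $a$ are ordinary harmonic forms. They satisfy the interior estimates $\|a_i\|_{C^k(U_1)}\le C_k\|a_i\|_{L^2(U)}$ for $U_1\Subset U$. Summing the squares over $i$ shows that $a$ is smooth. The Kähler Laplacian preserves types, so $\alpha=a^{1,0}$ is harmonic too. Integrating by parts on $X$, we obtain
$$a=\alpha+\bar\alpha,\qquad d\alpha=0.$$

Let $Q$ be a bounded invariant multilinear form on $V\otimes\mathbb C$. Let $\eta_2,\dots,\eta_k$ be smooth closed forms with values in the corresponding bundle, and let $\nu$ be a smooth closed scalar form of complementary degree. Then
$$\int_XQ(b,\eta_2,\dots,\eta_k)\wedge\nu=\int_XQ(a,\eta_2,\dots,\eta_k)\wedge\nu.\tag{5}$$
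Indeed, the integral is $L^2$-continuous in the first argument, and by Stokes' theorem it vanishes when that argument is $df$. The same holds in any other position. So in such integrals we may replace $b$ by $a$, one factor at a time.

**4.5.** Extend the scalar product of $W$ complex bilinearly. Since $\bar\alpha$ and $\omega$ are closed, 4.3 and Stokes' theorem give
$$\int_X\langle b\wedge b,\bar\alpha\wedge\bar\alpha\rangle\wedge\omega^{n-2}=\lim_{t\to\infty}\int_X\langle d\beta_t,\bar\alpha\wedge\bar\alpha\rangle\wedge\omega^{n-2}=0.$$
Apply (5) twice, with $Q(v_1,\dots,v_4)=\langle v_1\otimes v_2,v_3\otimes v_4\rangle$. Only the $(2,0)$-part of $a\wedge a$ contributes, so
$$\int_X\langle\alpha\wedge\alpha,\overline{\alpha\wedge\alpha}\rangle\wedge\omega^{n-2}=0.$$
For a form of type $(2,0)$, this integral is a positive multiple of the squared $L^2$ norm. Hence $\alpha\wedge\alpha=0$, that is, $\alpha(v)\otimes\alpha(v')=\alpha(v')\otimes\alpha(v)$ for any two tangent vectors at the same point.

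So at each point the values of $\alpha$ lie in one complex line, and the values of $a=2\operatorname{Re}\alpha$ span a real space of dimension at most two. Since $T$ is alternating, $T(a,a,a)=0$. By 4.1 we may apply (5) three times with $Q=T$, and we get
$$\int_XT(b,b,b)\wedge\nu=\int_XT(a,a,a)\wedge\nu=0$$
for every closed $(2n-3)$-form $\nu$. By Poincaré duality $Vol(\rho)=0$. This proves Theorem C. ∎

## 5. PROOF OF THE MAIN THEOREM

**5.1.** By (1), it is enough to show that $Ch(\rho)$ is torsion. By 2.3(a) we may assume that $\rho$ takes values in $SL_2(\mathcal O_S)$, with $F$ totally imaginary.

Let $\tau:\mathbb C/\mathbb Z(2)\to\mathbb R$ be any additive map, not necessarily continuous. Let $c\in H^3(SL_2(F),\mathbb R)$ be the restriction of $\tau\circ\hat c$. By 2.3(b), $c$ vanishes on the upper triangular subgroup. Theorems B and C give, for some real numbers $t_i$,
$$\tau\circ Ch(\rho)=\sum_{i=1}^mt_i\,Vol(\sigma_i\circ\rho)=0\quad\text{in }H^3(X,\mathbb R).$$

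An element of an abelian group that is killed by every homomorphism to $\mathbb R$ has finite order. So $Ch(\rho)$ takes torsion values on the finitely generated group $H_3(X,\mathbb Z)$. Since $\mathbb C/\mathbb Z(2)$ is divisible,
$$H^3(X,\mathbb C/\mathbb Z(2))=Hom(H_3(X,\mathbb Z),\mathbb C/\mathbb Z(2)).$$
Therefore $Ch(\rho)$ is torsion, and so is $c_2(E_\rho)$. ∎

**5.2. Remarks.** (i) The proof applies without change to any compact Kähler manifold.

(ii) It also covers $\rho:\pi_1(X)\to GL_2(\mathbb C)$. Write $\det\rho=\chi_0e^\phi$ as in 2.3(b). By 2.2, applied to $e^{-t\phi/2}\rho$, we may assume that $\det\rho$ has finite order. Then 5.1 applies on a finite cover $X_1\to X$, and the image of $H_3(X_1,\mathbb Z)$ has finite index in $H_3(X,\mathbb Z)$.

(iii) Rank two is used in 3.3, where a very short vector determines the cusp, and in the construction of $V$ and $b$. The argument does not recover the theorem of [20] for higher rank.
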